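\documentclass[aps,pre,11pt,tightenlines]{revtex4}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\var}{\mathrm{var}}

\begin{document}

\title{Global desynchronization of systems of coupled Hindmarsh-Rose oscillators by variable-delay feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Excessive synchrony of bursting neurons is associated with Parkinsonian tremor, and a population of Hindmarsh-Rose (HR) oscillators coupled through their mean field is a standard model for testing ways to remove it. Gjurchinovski, Urumov and Vasilkoski (arXiv:1105.5942) observed in simulations that modulating the delay of a Pyragas feedback enlarges the domain of suppression and raises the suppression coefficient from about 15 to about 20. Here we prove that modulation can make the mean-field oscillations arbitrarily small. The results hold for the full equations of $N$ non-identical oscillators, at finite modulation frequency and from all initial conditions. With arbitrarily weak noise and any coupling strength, a wide and fast sawtooth modulation with gain close to the coupling desynchronizes the population. The variance of the mean field is then exactly of order $1/N$, so a macroscopic rhythm is suppressed by a factor of order $\sqrt N$, and the power of the control signal is $O(1/N)$. Without noise, a fast sine or sawtooth modulation with gain $K$ reduces the oscillations to $O(1/K)$, uniformly in $N$ and for every mean delay exceeding the modulation amplitude.
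\end{abstract}


\maketitle

\section{Introduction}

Several motor symptoms of Parkinson's disease are accompanied by abnormally coherent firing in the basal ganglia. Deep brain stimulation relieves these symptoms, but in its usual form it delivers a strong signal regardless of the state of the tissue \cite{SCH10}. This has motivated a search for feedback methods which record one collective signal, apply one common current, and reduce that current to a minimum once the synchrony is broken.

Many such methods are available, among them linear \cite{RP04} and nonlinear \cite{PHT05} delayed feedback and feedback through a filter \cite{TRPK07,PP23}. Their theory rests on reduced descriptions, such as amplitude equations \cite{RP04}, phase models \cite{OK21,YAN26} and the low-dimensional equations of quadratic integrate-and-fire networks \cite{PP23}. No such reduction is known for bursting Hindmarsh-Rose neurons \cite{HR84}, and Pyragien\.e and Pyragas \cite{PP23} accordingly treat them by simulation. Among rigorous results for noisy populations, estimates uniform in time have been obtained for other neuron models when the interaction is weak \cite{CL22,HMP23}, and local stabilization by feedback when the mean-field limit is a gradient flow \cite{KMP26}. To our knowledge, it has not been proved that a mean-field feedback desynchronizes a strongly coupled population of bursting neurons. In this paper we give such a proof, valid from all initial states, for variable-delay feedback control.

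\section{System of non-identical Hindmarsh-Rose oscillators}

Rosenblum and Pikovsky \cite{RP04} applied the difference feedback of Pyragas \cite{PYR92} to the mean field of a population. With a constant delay the method works in separate islands of the parameter plane. Gaps must be expected, because any periodic rhythm whose period divides the delay remains a solution at every gain. Gjurchinovski, Urumov and Vasilkoski \cite{GUV11} found numerically, for 1000 identical HR oscillators, that a modulated delay gives a larger domain and stronger suppression. They left open the choice of modulation, the case of non-identical oscillators and an analytical account of the domain. Subsequent theory \cite{GJUS13,GZS14} concerns the linear stability of steady states in the limit of fast modulation, where the delay acts as a distributed one \cite{MVN05}. We take from Ref.~\cite{GJUS13} the idea that a fast sawtooth supplies a sliding average of the signal.

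We study the system
\begin{eqnarray}
\dot x_i &=& y_i-x_i^3+3x_i^2-z_i+I_i+F_1(t)+F_2(t)+\sigma\dot B_i,\label{x}\\
\dot y_i &=& 1-5x_i^2-y_i,\\
\dot z_i &=& r\left[4(x_i+1.56)-z_i\right],\qquad r=0.006,\label{z}
\end{eqnarray}
for $i=1,\dots,N$. The currents satisfy $|I_i|\le I_{\max}$ and are otherwise arbitrary, and the $B_i$ are independent Wiener processes. An overline will denote the average over $i$, so that the mean field is $X=\overline{x_i}$. The coupling and the feedback are
\begin{equation}
F_1(t)=K_{MF}X(t),\qquad F_2(t)=K\left[X(R(t))-X(t)\right],\qquad R(t)=t-\tau(t).
\end{equation}
The delay has period $h=2\pi/\nu$ and is either a sine wave or a sawtooth,
\begin{eqnarray}
\tau(t)&=&\tau+\varepsilon\sin(\nu t),\label{sine}\\
\tau(t)&=&\tau+\varepsilon\left(2\{t/h\}-1\right),\label{saw}
\end{eqnarray}
where $\{\cdot\}$ is the fractional part. Its minimum is $\tau_0=\tau-\varepsilon\ge0$. Initial histories are arbitrary continuous functions on $[-\tau-\varepsilon,0]$. The model of Ref.~\cite{GUV11} is the case $I_i=3$, $\sigma=0$, $K_{MF}=0.08$ with the modulation (\ref{sine}).

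For a process $a(t)$ we write
\begin{equation}
\langle a\rangle=\limsup_{T\to\infty}\frac1T\int_0^T\E\,a(t)\,dt,\qquad \|a\|=\langle a^2\rangle^{1/2}.
\end{equation}
The variance of the mean field in records of length $W$, and the suppression coefficient, are
\begin{equation}
\var_W(X)=\left\langle\frac1{2W^2}\int_t^{t+W}\!\!\int_t^{t+W}[X(s)-X(s')]^2\,ds\,ds'\right\rangle,
\qquad S=\sqrt{\frac{V_0}{\var_W(X)}},\label{S}
\end{equation}
where $V_0$ is the same variance at $K=0$. Our theorems concern the denominator. When we translate them into statements on $S$, we assume that there is a macroscopic rhythm to suppress, that is, $V_0$ is of order one as $N$ grows.

\subsection{Domain of suppression}

Let $v=(x,y,z)$ and $\mathbf e=(1,0,0)$. An isolated neuron with constant current $J$ obeys
\begin{equation}
\dot v=f(v)+(J+\sigma\dot B)\,\mathbf e,\label{one}
\end{equation}
where $f$ is the vector field of Eqs.~(\ref{x})--(\ref{z}) without currents and noise. Let $P^J_t\varphi(v)$ be the expectation of $\varphi(v_t)$ for the solution starting at $v$. We show below that for every $\sigma>0$ this equation has a unique stationary distribution $\pi_J$, and that the susceptibility
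\begin{equation}
\Gamma=\int_0^\infty\sup_{J,v}\left|\partial_xP^J_tx(v)\right|dt
\end{equation}
is finite. We write $\pi_J\varphi$ for the stationary mean of $\varphi$. The static response $J\mapsto\pi_Jx$ has a Lipschitz constant $\Gamma_0\le\Gamma$. Put
\begin{equation}
M(J)=\overline{\pi_{I_i+J}\,x}.
\end{equation}
In an asynchronous state of the uncontrolled population, the neurons have the distributions $\pi_{I_i+J}$ with a constant $J$ satisfying $J=K_{MF}M(J)$.

\begin{theorem}
Fix $\sigma>0$, $I_{\max}$, any real $K_{MF}$, and $0<\theta<1$. There are positive constants $\varepsilon_0,\nu_0,\alpha,c,C$, depending only on these four numbers, with the following property. Let the modulation be the sawtooth (\ref{saw}), with
\begin{equation}
|K-K_{MF}|\le\theta/\Gamma,\qquad \nu\ge\nu_0,\qquad\varepsilon\ge\varepsilon_0,\qquad\varepsilon\le\tau\le(1+\alpha)\varepsilon.\label{dom}
\end{equation}
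Then, for every $N$, all currents and all initial histories:

(i) For every $W\ge1$,
\begin{equation}
\frac cN\le\var_W(X)\le\frac CN\left(1+\frac{W^2}{\varepsilon^2}\right).
\end{equation}

(ii) The control signal satisfies $\langle F_2^2\rangle\le C/N$.

(iii) There is a process $J(t)$ with $\varepsilon\|\dot J\|+\|J-K_{MF}M(J)\|\le C/\sqrt N$ such that, for all 1-Lipschitz functions $\varphi_1,\dots,\varphi_N$,
\begin{equation}
\left\|\,\overline{\varphi_i(v_i)-\pi_{I_i+J}\,\varphi_i}\,\right\|\le C/\sqrt N.\label{async}
\end{equation}

(iv) If also $(|K|+|K-K_{MF}|)\Gamma_0\le\theta$, these statements hold for all $\tau\ge\varepsilon$. Moreover $\langle(X-X_*)^2\rangle\le C/N$, where $X_*$ is the unique solution of $X_*=M(K_{MF}X_*)$.
\end{theorem}

Thus $S$ is of order $\sqrt N$ for records of any fixed length. The choice $\varepsilon=\tau$ shows that the domain of suppression contains an unbounded strip in the $(K,\tau)$ plane, with no gaps at multiples of the period of the rhythm. The strip is centred at $K=K_{MF}$, which is the low gain $0.08$ for the coupling used in Ref.~\cite{GUV11}. Statement (iii) says that every macroscopic group of neurons has the statistics of uncoupled neurons in their stationary state. The mean field is therefore small neither because the neurons are silenced nor because oscillating clusters cancel each other. Noise cannot be dropped from such a global statement, since identical deterministic neurons which start together never separate.

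The second result covers the deterministic equations, including the model and the waveform of Ref.~\cite{GUV11}.

\begin{theorem}
Let $\sigma=0$, and fix $I_{\max}$, $K_{MF}$ and $\tau>\varepsilon>0$. There is a constant $C$, depending only on these numbers, such that for either modulation, all $K\ge4/\varepsilon$ and $\nu\ge2\pi K$, every $N$, all currents, all initial histories and all $W>0$,
\begin{equation}
\limsup_{t\to\infty}\ \max_{s,s'\in[t,t+W]}|X(s)-X(s')|\le\frac{C(1+W)}K,\qquad \limsup_{t\to\infty}|F_2(t)|\le C.
\end{equation}
\end{theorem}

In this case $S$ grows at least linearly with the gain, however small the modulation amplitude, while the control current after transients stays bounded independently of the gain.

\subsection{A single neuron}

We use the norm $|v|^2=x^2+y^2/10+z^2/(4r)$ and its scalar product $(\cdot,\cdot)$. Let $v-v'=(\xi,\eta,\zeta)$ and $\chi=[1-(x+x')/2]\,\xi$. Direct calculation gives
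\[
(v-v',f(v)-f(v'))=3\xi^2-\frac{\xi^4}4-3\chi^2+\chi\eta-\frac{\eta^2}{10}-\frac{\zeta^2}4 .
\]
Since $-3\chi^2+\chi\eta\le\eta^2/12$, it follows that
\begin{equation}
(v-v',f(v)-f(v'))\le4\xi^2-\frac{\xi^4}4-r|v-v'|^2\le16-r|v-v'|^2.\label{key}
\end{equation}
Inequalities of this kind are familiar from proofs of synchronization \cite{STN09}. Here we use it to show that a noisy neuron forgets its initial state at a rate independent of the current. Related contraction results appear in Refs.~\cite{EBE16,CL22,HMP23,MON26}. The proof below adapts the method of generalized couplings \cite{HMS11,BKS20}.

\begin{lemma}
For each $\sigma>0$ there are $A,\gamma>0$ such that $\Lip(P_t^J\varphi)\le Ae^{-\gamma t}\Lip(\varphi)$ for all $J$, all $t\ge0$ and all Lipschitz $\varphi$.
\end{lemma}

\emph{Proof.} Put $D^2=(16+\sigma^2)/r$. By (\ref{key}), two solutions of (\ref{one}) with the same noise satisfy
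\begin{equation}
|v_t-v_t'|\le e^{-rt}|v-v'|+D.\label{syn}
\end{equation}
By (\ref{key}) and It\^o's formula, two solutions with the same starting point and independent noises have mean square distance at most $D^2$. In particular $\E|v_t-\E v_t|^2\le D^2$, and the standard deviation $\mathrm{sd}\,\varphi(v_t)$ is at most $D\,\Lip(\varphi)$.

Let $u_t$ start at $v'$, have the same noise as $v_t$, and receive the additional current $4\xi_t$, where $\xi_t$ is the first component of $v_t-u_t$. Then (\ref{key}) gives $|v_t-u_t|\le e^{-rt}|v-v'|$. Hence $\int_0^\infty(4\xi_t/\sigma)^2dt\le b^2|v-v'|^2$, with $b^2=8/(r\sigma^2)$. By Girsanov's theorem there is a density $Z>0$ such that
\[
P_t^J\varphi(v')=\E[Z\varphi(u_t)],\qquad \E Z=1,\qquad \E Z^2\le e^{b^2|v-v'|^2}.
\]
Write $P^J_t\varphi(v')-P^J_t\varphi(v)=\E[Z(\varphi(u_t)-\varphi(v_t))]+\E[(Z-1)\varphi(v_t)]$. Applying the Cauchy-Schwarz inequality to the last term and letting $v'\to v$, we find
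\begin{equation}
\Lip(P^J_t\varphi)\le e^{-rt}\Lip(\varphi)+b\sup_v\mathrm{sd}\,\varphi(v_t)\le A_0\Lip(\varphi),\qquad A_0=1+bD.\label{grad}
\end{equation}

Let $\omega_s(a)$ be the supremum of $|P^J_s\varphi(v)-P^J_s\varphi(v')|$ over all $J$, all 1-Lipschitz $\varphi$ and all $|v-v'|\le a$. Then $\omega_s(a)\le\min(A_0a,\,e^{-rs}a+D)$. By (\ref{syn}), for every $a$,
\[
\limsup_{s\to\infty}\omega_s(a)\le\omega_*:=\limsup_{s\to\infty}\omega_s(2D).
\]
Suppose $|v-v'|\le2D$. The distributions of $u_t$ and $v_t'$ have a common part of mass at least $\E\min(1,Z)\ge1/(1+\E Z^2)\ge p$, where $p>0$ depends only on $\sigma$. We can therefore couple $v_t$ and $v_t'$ so that $|v_t-v_t'|\le2De^{-rt}$ with probability at least $p$. Their means differ by at most $3D$, so in any coupling $\E|v_t-v_t'|^2\le25D^2$. Consequently
\[
\omega_{s+t}(2D)\le2A_0De^{-rt}+(1-p)\,\omega_s(a)+25A_0D^2/a.
\]
Letting $s\to\infty$ and then $t,a\to\infty$ gives $\omega_*\le(1-p)\omega_*$, so $\omega_*=0$.

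For 1-Lipschitz $\varphi$, comparison of two independent copies of $v_t$ gives, for every $a$,
\[
[\mathrm{sd}\,P_s^J\varphi(v_t)]^2\le\omega_s(a)^2+2e^{-2rs}D^2+2D^4/a^2 .
\]
The left side thus tends to zero as $s\to\infty$, uniformly in $J,\varphi,v,t$. The first inequality in (\ref{grad}), applied to $P_s^J\varphi$ with $t=s$, now yields $\Lip(P^J_{2s}\varphi)\le1/2$ for some $s$ independent of $J$ and $\varphi$. Iteration completes the proof. $\square$

Inequality (\ref{key}) with $v'=0$ bounds all moments, so a stationary distribution exists, and by the lemma it is unique. The drift is polynomial and one-sided Lipschitz. Hence $P_t^J\varphi$ is a classical solution of the backward Kolmogorov equation when $\varphi$ is smooth with bounded derivatives \cite{CER01}. We work with such functions, and pass to Lipschitz ones by uniform approximation. The identity
\[
P_t^J\varphi-P_t^{J'}\varphi=(J-J')\int_0^tP^J_{t-s}\,\partial_xP^{J'}_s\varphi\,ds
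\]
gives $\Gamma_0\le\Gamma\le A/\gamma$. Together with the lemma it also gives, for 1-Lipschitz $\varphi$,
\begin{equation}
|\pi_J\varphi-\pi_{J'}\varphi|\le\frac A\gamma|J-J'|,\qquad |P_t^J\varphi(v)-\pi_J\varphi|\le Ce^{-\gamma t}(1+|v|+|J|).\label{stat}
\end{equation}

\subsection{Desynchronization at low gain}

We now prove Theorem 1. Put $\kappa=K_{MF}-K$ and assume $h\le1\le\varepsilon$. Constants $C$ depend only on $\sigma,I_{\max},K_{MF},\theta$.

During the period $nh\le t<(n+1)h$, the delayed time $R(t)$ runs at constant speed through the window $[nh-\tau_0-L,\,nh-\tau_0]$, where $L=2\varepsilon-h\in[\varepsilon,2\varepsilon]$. This window precedes the period, so the solution can be constructed period by period, and by (\ref{key}) it is global and has finite moments. Define
\begin{equation}
m(t)=\frac1L\int_{t-\tau_0-L}^{t-\tau_0}X(s)\,ds,\qquad q(t)=K\int_{nh}^t[X(R(s))-m(nh)]\,ds,
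\end{equation}
where $n=\lfloor t/h\rfloor$. The ripple $q$ is continuous and vanishes at all multiples of $h$.

Since $|\kappa|\Gamma_0\le\theta$, the equation $\Phi=M(Km+\kappa\Phi)$ defines a function $\Phi(m)$ with Lipschitz constant at most
\[
\Lambda=\frac{|K|\Gamma_0}{1-|\kappa|\Gamma_0}\le C.
\]
We set
\begin{equation}
J(t)=Km(t)+\kappa\Phi(m(t)),\qquad\Delta(t)=X(t)-\Phi(m(t)).
\end{equation}
Then $M(J)=\Phi(m)$, $|J|\le C(1+|m|)$ and $|\dot J|\le C|\dot m|$. The common input $w=F_1+F_2$ is exactly
\begin{equation}
w(t)=J(t)+\kappa\Delta(t)+K[m(nh)-m(t)]+\dot q(t).\label{w}
\end{equation}
We will show that $\Delta$ is small if $m$ varies slowly, and that $m$ varies slowly if $\Delta$ is small.

\emph{Step 1: moments.} Let $H=\overline{|v_i|^2}$. We use (\ref{key}) with $v'=0$, together with $X^2\le\overline{x_i^2}\le H$ and $2KXX(R)\le(2K^2/r)X^2+(r/2)H(R)$. The quartic term absorbs all multiples of $\overline{x_i^2}$, and the drift of $H$ is at most $C_1-rH(t)+(r/2)H(R(t))$. Its quadratic variation grows at a rate at most $4\sigma^2H/N$. Put $G=(H-2C_1/r)_+$. It\^o's formula and Young's inequality give
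\begin{eqnarray*}
\frac d{dt}\E G^4&\le&-4r\,\E G^4+2r\,\E[G^3G(R)]+\frac CN\E[G^3+G^2]\\
&\le&-2r\,\E G^4+\frac r2\E G(R)^4+\frac C{N^2}.
\end{eqnarray*}
Halanay's inequality \cite{HAL66} states that a nonnegative function with $\dot u\le-a_1u+a_2\sup_{[t-\tau-\varepsilon,t]}u+a_3$, where $a_1>a_2\ge0$ and $a_3\ge0$, has $\limsup u\le a_3/(a_1-a_2)$. Therefore
\begin{equation}
H\le C+G,\qquad\limsup_{t\to\infty}\E G^4\le C/N^2.\label{mom}
\end{equation}
In particular, all the seminorms below are finite.

Remove the ripple by setting $\tilde v_i=v_i-q\mathbf e$, and let $\rho=\overline{|f(v_i)-f(\tilde v_i)|}$. Then $\rho\le C(1+H+q^2)|q|$. If $\hat G$ is the mean of $G$ over the window swept in the current period, then $q^2\le C(1+\hat G)$. Thus $\rho\le C|q|+C(G+\hat G)(1+\hat G)^{1/2}$, and by (\ref{mom})
\begin{equation}
\|\rho\|\le C\left(\|q\|+N^{-1/2}\right).\label{rho}
\end{equation}

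\emph{Step 2: the population follows the slow input.} Fix $t$, a number $j$ and 1-Lipschitz functions $\varphi_i$. Put $\psi_i(s,v)=P^{I_i+j}_{t-s}\varphi_i(v)$. It\^o's formula along $\tilde v_i(s)$ gives
\begin{eqnarray}
\overline{\varphi_i(\tilde v_i(t))}&=&\overline{\psi_i(0,v_i(0))}+\int_0^t(w-\dot q-j)\,\overline{\partial_x\psi_i}\,ds\nonumber\\
&&+\int_0^t\overline{[f(v_i)-f(\tilde v_i)]\cdot\nabla\psi_i}\,ds+\mathcal M(j),\label{ito}
\end{eqnarray}
where $\mathcal M(j)=(\sigma/N)\sum_i\int_0^t\partial_x\psi_i\,dB_i$. Almost surely this holds for all $j$ in the lattice $N^{-1/2}\mathbb Z$ at once. We choose for $j$ the lattice point nearest to $J(t)$.

This choice depends on the noise up to time $t$, so $\mathcal M(j)$ needs care. Put $s_k=(t-k)_+$ for $k\ge0$, and let $j_k$ be the lattice point nearest to $J(s_{k+1})$. For an integer $l$, write the part of $\mathcal M(j_k+lN^{-1/2})$ coming from $[s_{k+1},s_k]$ as $e^{-\gamma k}N^{-1/2}Y_{kl}$. Because $j_k$ is known at time $s_{k+1}$, the variable $Y_{kl}$ is an ordinary It\^o integral. By Lemma 1 and the independence of the $B_i$, its quadratic variation is at most $\sigma^2A^2$, so $\E Y_{kl}^4\le C$. The variables $Z_k=\sup_l(|Y_{kl}|-|l|)_+$ therefore satisfy
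\[
\E Z_k^2\le\E Y_{k0}^2+\sum_{l\ne0}\frac{\E Y_{kl}^4}{l^2}\le C.
\]
Our choice of $j$ corresponds to $|l|\le1+\sqrt N|J(t)-J(s_{k+1})|$. Hence
\[
|\mathcal M(j)|\le\sum_{k\ge0}e^{-\gamma k}\left[\frac{Z_k+1}{\sqrt N}+|J(t)-J(s_{k+1})|\right].
\]
For all $a,T>0$ we have
\begin{equation}
\int_0^T|J(t)-J((t-a)_+)|^2dt\le a^2\int_0^T\dot J^2dt.\label{shift}
\end{equation}
By Minkowski's inequality, $\mathcal M(j)$ as a process in $t$ has seminorm at most $C(\|\dot m\|+N^{-1/2})$.

Consider the other terms on the right of (\ref{ito}). By (\ref{stat}), the first differs from $\overline{\pi_{I_i+J(t)}\varphi_i}$ by $O(N^{-1/2})$ plus a term which decays exponentially in mean square. In the second, (\ref{w}) gives
\[
w(s)-\dot q(s)-j=\kappa\Delta(s)+K[m(h\lfloor s/h\rfloor)-m(s)]+[J(s)-J(t)]+[J(t)-j].
\]
Lemma 1 bounds the derivatives of $\psi_i$ by $Ae^{-\gamma(t-s)}$. By Young's convolution inequality and (\ref{shift}), the three brackets contribute at most $C(\|\dot m\|+N^{-1/2})$. The term $\kappa\Delta$ contributes at most $C\|\Delta\|$ in general, and at most $|\kappa|\Gamma\|\Delta\|\le\theta\|\Delta\|$ when $\varphi_i=x$. The third term of (\ref{ito}) contributes at most $C\|\rho\|$. Finally, replacing $\tilde v_i$ by $v_i$ on the left costs $\|q\|$.

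For $\varphi_i=x$ the quantity being estimated is $X-M(J)=\Delta$ itself. Since $\theta<1$, we obtain from (\ref{rho})
\begin{equation}
\|\Delta\|\le C\left(\|\dot m\|+\|q\|+N^{-1/2}\right).\label{A}
\end{equation}
The left side of (\ref{async}) then obeys the same bound.

\emph{Step 3: the ripple.} The mean of $\dot q^2$ over one period is $K^2$ times the variance of $X=\Delta+\Phi(m)$ over the window swept in that period. It is therefore at most
\[
\frac{2K^2}L\int_{\rm window}\left(\Delta^2+\Lambda^2L^2\dot m^2\right)ds.
\]
Each instant belongs to at most $L/h+1\le2L/h$ windows. Summing over the periods gives
\begin{equation}
\|\dot q\|\le2|K|\left(\|\Delta\|+\Lambda L\|\dot m\|\right),\qquad\|q\|\le h\|\dot q\|.\label{B}
\end{equation}

\emph{Step 4: the sliding average varies slowly.} We have $L\dot m=X(t-\tau_0)-X(t-\tau_0-L)$. For $\Delta=0$ and $\tau_0=0$ this is the equation of Cooke and Yorke \cite{CY73}, whose bounded solutions converge to constants for every Lipschitz $\Phi$. This is why the sawtooth works without any information on the shape of the static response. The quantitative form we need comes from a multiplier argument of Popov type, based on the identity
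\[
X(t-\tau_0)\,\dot m=\frac L2\dot m^2+\frac{X(t-\tau_0)^2-X(t-\tau_0-L)^2}{2L}.
\]
By (\ref{mom}), the last term has zero time average, and so does the total derivative $\Phi(m)\dot m$. Subtracting the latter, we find
\[
\frac L2\|\dot m\|^2\le\|X(\cdot-\tau_0)-\Phi(m)\|\,\|\dot m\|\le\left(\|\Delta\|+\Lambda\tau_0\|\dot m\|\right)\|\dot m\|.
\]
Choose $\alpha$ so that $4\alpha\Lambda\le1$ for all gains in (\ref{dom}). Then $\Lambda\tau_0\le L/4$, and
\begin{equation}
L\|\dot m\|\le C\|\Delta\|.\label{C}
\end{equation}
Under the hypothesis of (iv) we have $\Lambda\le\theta$. Substituting $X=\Phi(m)+\Delta$ in the formula for $L\dot m$ gives $L\|\dot m\|\le\Lambda L\|\dot m\|+2\|\Delta\|$. In that case (\ref{C}) holds for every $\tau_0\ge0$.

\emph{Step 5: upper bounds.} Inequalities (\ref{A}), (\ref{B}) and (\ref{C}) combine to
\[
\|\Delta\|\le C\left(L^{-1}+h\right)\|\Delta\|+CN^{-1/2}.
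\]
Choose $\varepsilon_0$ and $\nu_0$ so that $C(L^{-1}+h)\le1/2$. Then
\begin{equation}
\|\Delta\|+L\|\dot m\|+\|\dot q\|\le CN^{-1/2}.\label{main}
\end{equation}
The upper bound in (i) follows from $\var_W(X)^{1/2}\le\|\Delta\|+\Lambda W\|\dot m\|$.

Since $m$ is a sliding average of $\Phi(m)+\Delta$, in the domain (\ref{dom}) we have
\[
\|m-\Phi(m)\|\le\|\Delta\|+\Lambda(\tau_0+L)\|\dot m\|\le CN^{-1/2}.
\]
In case (iv), $X_*$ is the unique fixed point of the contraction $\Phi$, and $\|m-X_*\|\le\Lambda\|m-X_*\|+\|\Delta\|$. This bounds both $\|X-X_*\|$ and $\|m-\Phi(m)\|$ by $CN^{-1/2}$ for every $\tau_0$. In both cases, (ii) and (iii) now follow from Step 2, (\ref{main}) and the identities
\[
F_2=\dot q+K[m(nh)-\Phi(m)-\Delta],\qquad J-K_{MF}M(J)=K[m-\Phi(m)].
\]

\emph{Step 6: lower bound.} Let $0<\delta\le1/2$. Apply It\^o's formula as in (\ref{ito}), now along $v_i$, on $[t-\delta,t]$, with $\varphi_i=x$ and $j=J(t-\delta)$. This gives $X(t)=U+Q+\mathcal M$. Here $U$ is known at time $t-\delta$, $\mathcal M$ is a martingale increment over $[t-\delta,t]$, and $|Q|\le A\int_{t-\delta}^t|w-j|\,ds$. By (\ref{w}) and (\ref{main}), $\langle Q^2\rangle\le C\delta^2/N$.

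By (\ref{mom}), at late times the pair $(I_i+j,v_i(s))$ lies in a fixed bounded set with probability at least $1/2$ on average over $i$. The function $\partial_xP^J_ax(v)$ is continuous in $(a,J,v)$ and equals 1 at $a=0$. For small $\delta$ it exceeds $1/2$ on that set for all $a\le\delta$, and so $\E\mathcal M^2\ge\sigma^2\delta/(8N)$. For $t'\le t-\delta$, the increment $\mathcal M$ is orthogonal to $U-X(t')$. Hence
\[
\E[X(t)-X(t')]^2\ge\tfrac12\E\mathcal M^2-\E Q^2.
\]
Inserting this in (\ref{S}) gives $\var_W(X)\ge(\sigma^2\delta/16-C\delta^2)/(8N)$ for $W\ge1$. A small fixed $\delta$ completes the proof of Theorem 1. $\square$

\subsection{Suppression without noise}

We turn to Theorem 2. Constants now depend only on $I_{\max},K_{MF},\tau,\varepsilon$. Averaging Eq.~(\ref{x}) gives
\begin{equation}
\dot X=K[X(R)-X]+g,\qquad g=\overline{y_i-x_i^3+3x_i^2-z_i+I_i}+K_{MF}X.\label{mf}
\end{equation}

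\emph{Step 1: a bound on $g$ independent of the gain.} The common input cancels in $v_i-v_k$, so (\ref{key}) gives $\frac d{dt}|v_i-v_k|^2\le C-2r|v_i-v_k|^2$. Thus $|x_i-X|$ is bounded, and $\limsup|x_i-X|\le C$. The variables $y_i$ and $z_i$ obey stable linear equations driven by $x_i^2$ and $x_i$. Hence, as long as $|X|\le a$, we have $|g+X^3|\le C'(1+a^2)$, where $C'$ may depend on the initial data. If $|X|$ reached a sufficiently large value $a$ for the first time, $g$ would point strictly inward and the feedback could not point outward. So $X$ is bounded.

Now put $a=\limsup|X|$. Then $\limsup|g+X^3|\le C(1+a^2)$, with $C$ independent of the initial data. Suppose $a^3>C(1+a^2)+2$. For small $\delta$ and large $t$, whenever $|X|\ge a-\delta$ we would have
\[
\frac d{dt}|X|\le-(a-\delta)^3+C(1+a^2)+\delta+2K\delta\le-1 .
\]
This forces $\limsup|X|\le a-\delta$, a contradiction. Hence $a\le C$, and $|g|\le g_0$ at late times, with $g_0$ independent of $K,\nu,N$ and the initial data.

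\emph{Step 2: the feedback flattens any signal.} Let $\ell=\tau+\varepsilon$, and let $\Omega_Y(t)$ be the difference between the maximum and the minimum of a function $Y$ on $[t-\ell,t]$. Consider
\begin{equation}
\dot Y=K[Y(R)-Y],\qquad t\ge t_0.\label{hom}
\end{equation}
By variation of constants this equation preserves the order of solutions. Constants are solutions, so $Y$ stays within the range of its initial history.

Let $Y\ge0$ and $t\ge t_0+2/K$. Then $Y(t)\ge Ke^{-2}\int_{t-2/K}^tY(R(s))\,ds$. Since $Kh\le1$, the interval of integration contains at least $2/(3Kh)$ complete periods $(nh,(n+1)h)$. Since $2/K\le\varepsilon/2$, in each of them $R(s)$ covers the interval $(t-\tau-\varepsilon/2,\,t-\tau+\varepsilon/2)$, with speed at most $1+\varepsilon\nu\le7\varepsilon/h$. A change of variables and the inequality $21e^2/2<80$ give
\begin{equation}
Y(t)\ge\frac1{80}\int\mu(s)\,Y(t-s)\,ds,\label{minor}
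\end{equation}
where $\mu$ is the uniform probability density on $[\tau-\varepsilon/2,\tau+\varepsilon/2]$.

We now use Doeblin's argument. Let $\mathcal I=[t_0+\varepsilon,\,t_0+\varepsilon+\ell]$. By induction, (\ref{minor}) gives $Y(t)\ge80^{-k}\int_{\mathcal I}\mu^{*k}(t-s)Y(s)\,ds$ for all $k\ge1$. For $k\ge2$ the convolution power $\mu^{*k}$ is continuous, and it is positive on $(k\tau-k\varepsilon/2,\,k\tau+k\varepsilon/2)$. These intervals cover a half-line $[a_0,\infty)$. By compactness, the average of finitely many functions $80^{-k}\mu^{*k}$ is at least $\beta/\ell$ on $[a_0,a_0+2\ell]$, for some $\beta\in(0,1)$. With $T_1=\varepsilon+a_0+2\ell$ we obtain
\[
Y(t)\ge\frac\beta\ell\int_{\mathcal I}Y\,ds\qquad\mbox{for }t_0+T_1-\ell\le t\le t_0+T_1.
\]
For an arbitrary solution, apply this to $Y-Y_{\min}$ and to $Y_{\max}-Y$, where the extrema are those of the initial history. Adding the two bounds gives
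\begin{equation}
\Omega_Y(t_0+T_1)\le(1-\beta)\,\Omega_Y(t_0),\label{contr}
\end{equation}
where $\beta$ and $T_1$ depend only on $\tau$ and $\varepsilon$.

\emph{Step 3: the forcing.} Take $t_0$ large, and let $Y$ solve (\ref{hom}) with the same history as $X$. The function $U(t)=g_0(t-t_0+\ell)/(K\tau_0)$ is nonnegative on $[t_0-\ell,t_0]$ and satisfies $\dot U-K[U(R)-U]\ge g_0$. Comparison with (\ref{mf}) gives $|X-Y|\le U$. By (\ref{contr}),
\[
\Omega_X(t_0+T_1)\le(1-\beta)\,\Omega_X(t_0)+C/K,
\]
so $\limsup\Omega_X\le C/K$. An interval of length $W$ is covered by at most $1+W/\ell$ intervals of length $\ell$, and $|F_2|\le K\Omega_X$. This proves Theorem 2. $\square$

The suppression in Theorem 2 does not come from stabilizing a state of rest. For $I_i=3$ and $K_{MF}=0.08$, a steady state satisfies $x_i^3+2x_i^2+4x_i+2.24=0.08X$. The left side is strictly increasing, so all $x_i$ equal one value $x_*\approx-0.751$. Small differences between neurons do not feel the feedback, and their growth rates are the zeros of
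\[
\lambda+3x_*^2-6x_*+\frac{10x_*}{\lambda+1}+\frac{4r}{\lambda+r}.
\]
This expression is negative at $\lambda=0.05$ and positive for large $\lambda$. For $N\ge2$ the only steady state is thus unstable at every gain.

\section{Conclusion}

A stimulator acting on a neural population has access to a collective signal, such as the local field potential, and cannot prepare the state of individual cells. It is therefore useful to have guarantees which hold from any initial state and tolerate differences between the cells.

We have obtained such guarantees for Hindmarsh-Rose populations under variable-delay feedback. At low gain, the instantaneous part of the feedback offsets the coupling, and the swept delay restores only its sliding average, which cannot sustain a rhythm. The mean-field fluctuations and the control signal then fall to the finite-size level $N^{-1/2}$. At high gain, the modulation suppresses the mean field of the deterministic system to any prescribed degree. Both proofs also apply to the electrical coupling $K_{MF}(X-x_i)$, $K_{MF}>0$, used in Ref.~\cite{PP23}, because including the term $-K_{MF}x$ in $f$ preserves (\ref{key}).

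The domains found here are sufficient, and their exact boundaries remain to be determined. The constants in Theorem 1 are not uniform as $\sigma\to0$, so the guaranteed strip may be narrow for weak noise, and we do not claim that it includes the values $\varepsilon=40$, $\nu=10$ simulated in Ref.~\cite{GUV11}. Theorem 2 bounds the control signal but does not show that it vanishes, and it does not exclude clusters. Realistic estimates of $\Gamma$, and a noninvasive result in which chaos or heterogeneity takes the place of noise, are natural next problems.

\begin{thebibliography}{99}

\bibitem{SCH10} S. J. Schiff, Phil. Trans. R. Soc. A \textbf{368}, 2269 (2010).

\bibitem{RP04} M. Rosenblum and A. Pikovsky, Phys. Rev. E \textbf{70}, 041904 (2004).

\bibitem{PHT05} O. V. Popovych, C. Hauptmann, and P. A. Tass, Phys. Rev. Lett. \textbf{94}, 164102 (2005).

\bibitem{TRPK07} N. Tukhlina, M. Rosenblum, A. Pikovsky, and J. Kurths, Phys. Rev. E \textbf{75}, 011918 (2007).

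\bibitem{PP23} T. Pyragien\.e and K. Pyragas, arXiv:2310.12157.

\bibitem{OK21} A. Ozawa and H. Kori, arXiv:2102.04116.

\bibitem{YAN26} L. Yang, J. Zhang, J. Lamb, V. Voon, E. Sch\"oll, and W. Lin, arXiv:2608.14907.

\bibitem{HR84} J. L. Hindmarsh and R. M. Rose, Proc. R. Soc. Lond. B \textbf{221}, 87 (1984).

\bibitem{CL22} L. Colombani and P. Le Bris, arXiv:2206.13291.

\bibitem{HMP23} M. Herda, P. Monmarch\'e, and B. Perthame, arXiv:2307.13362.

\bibitem{KMP26} D. Kalise, L. M. Moschen, and G. A. Pavliotis, arXiv:2603.13588; arXiv:2612.45336.

\bibitem{PYR92} K. Pyragas, Phys. Lett. A \textbf{170}, 421 (1992).

\bibitem{GUV11} A. Gjurchinovski, V. Urumov, and Z. Vasilkoski, arXiv:1105.5942.

\bibitem{GJUS13} A. Gjurchinovski, T. J\"ungling, V. Urumov, and E. Sch\"oll, Phys. Rev. E \textbf{88}, 032912 (2013).

\bibitem{GZS14} A. Gjurchinovski, A. Zakharova, and E. Sch\"oll, Phys. Rev. E \textbf{89}, 032915 (2014).

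\bibitem{MVN05} W. Michiels, V. Van Assche, and S.-I. Niculescu, IEEE Trans. Autom. Control \textbf{50}, 493 (2005).

\bibitem{STN09} E. Steur, I. Tyukin, and H. Nijmeijer, Physica D \textbf{238}, 2119 (2009).

\bibitem{EBE16} A. Eberle, Probab. Theory Relat. Fields \textbf{166}, 851 (2016).

\bibitem{MON26} P. Monmarch\'e, arXiv:2603.00773.

\bibitem{HMS11} M. Hairer, J. C. Mattingly, and M. Scheutzow, Probab. Theory Relat. Fields \textbf{149}, 223 (2011).

\bibitem{BKS20} O. Butkovsky, A. Kulik, and M. Scheutzow, arXiv:1806.00395.

\bibitem{CER01} S. Cerrai, \emph{Second Order PDE's in Finite and Infinite Dimension} (Springer, Berlin, 2001), Chap. 1.

\bibitem{HAL66} A. Halanay, \emph{Differential Equations: Stability, Oscillations, Time Lags} (Academic Press, New York, 1966).

\bibitem{CY73} K. L. Cooke and J. A. Yorke, Math. Biosci. \textbf{16}, 75 (1973).

\end{thebibliography}

\end{document}
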